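\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\prdim}{proj.dim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\boh}{\mathbf{h}}

\begin{document}
\title[Spanning sets and permutation lattices]{Spanning sets and permutation lattices for finite cyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite cyclic $p$-group, and let $R$ be a discrete valuation domain of characteristic $0$ in which $p$ is a prime element. It is shown by an exchange argument that in an $R[G]$-lattice with torsion free coinvariants every $G$-stable spanning set of least cardinality is a basis. This gives a short and self-contained proof of the characterization of permutation lattices due to Torrecillas and Weigel (cf. Thm.~A). Their results on presentations of lattices and on cohomological Mackey functors follow (cf. Thm.~C, Thm.~D).
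\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Throughout, $p$ is a prime number, $G$ is a finite cyclic $p$-group, and $R$ is a discrete valuation domain of characteristic $0$ whose maximal ideal is $pR$. We do not assume that $R$ is complete. An {\it $R[G]$-lattice} is an $R[G]$-module which is free of finite rank over $R$, and it is a {\it permutation lattice} if it has a $G$-stable $R$-basis. For a subgroup $U$ of $G$ we write $M^U$ and $M_U$ for the invariants and the coinvariants of an $R[G]$-module $M$. A {\it stable spanning set} of $M$ is a finite $G$-stable subset which generates $M$ over $R$. Every lattice has one.

B.~Torrecillas and Th.~Weigel discovered that permutation lattices can be recognized by their first cohomology groups (cf. \cite[Thm.~A]{TW}). Their theorem is the equivalence of (i), (ii) and (iii) below. The aim of this note is to prove it directly, by way of the additional condition (iv), which says where a permutation basis is to be found (cf. Thm.~\ref{thm:basis}, \S\ref{ss:proofA}).

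\begin{thmA}
For an $R[G]$-lattice $M$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $M$ is a permutation lattice.
\item[(ii)] $H^1(U,M)=0$ for every subgroup $U$ of $G$.
\item[(iii)] $M_U$ has no $R$-torsion for every subgroup $U$ of $G$.
\item[(iv)] Every stable spanning set of $M$ of least cardinality is an $R$-basis.
\end{itemize}
\end{thmA}

The proof in \cite{TW} passes through cohomological Mackey functors, Gorenstein projective functors and gentle order categories. A much shorter one was given by E.~Beneish and M.-c.~Kang (cf. \cite[Thm.~1.5]{BK}). They extend a theorem of S.~Endo and T.~Miyata (cf. \cite[Thm.~1.5]{EM}) from $\Z$ to $R$: by induction on $|G|$ and the calculus of flabby resolutions, a lattice satisfying (ii) is a direct summand of a permutation lattice. Then they complete $R$, apply the Krull--Schmidt--Azumaya theorem, and descend to $R$ again. For complete $R$, M.~Estanislau \cite{Est} takes another route, starting from the case $|G|=p$ and a version of A.~Weiss' theorem \cite{We}. The idea of determining $p$-adic lattices by their cohomology appears already in the work of A.~V.~Yakovlev \cite{Ya}.

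Like the proofs in \cite{EM} and \cite{BK}, ours cuts a lattice into pieces along the cyclotomic factors of $X^{|G|}-1$, and exploits the fact that the rings acting on these pieces are Dedekind domains. The step which appears to be new is to minimize the size of a stable spanning set. A linear relation in one of the pieces allows one to exchange an orbit for a shorter one. So there are no such relations, and a count of ranks finishes the proof. Apart from the definition of a discrete valuation domain, this step uses only Nakayama's lemma. No induction on the group, resolution, splitting argument, Krull--Schmidt theorem or completion is needed.

The following three results are \cite[Cor.~B, Thm.~C, Thm.~E]{TW}. We include their deduction from Theorem~A, which is standard (cf. \S\ref{s:cons}).

\begin{corB}
Let $M$ be an $R[G]$-lattice, and let $N$ be a subgroup of $G$. If $M$ is a permutation lattice for $N$, and $M^N$ is one for $G/N$, then $M$ is a permutation lattice for $G$.
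\end{corB}

\begin{thmC}
Every $R[G]$-lattice $M$ fits into an exact sequence
\begin{equation}
\label{eq:pres}
0\longrightarrow P_1\longrightarrow P_0\longrightarrow M\longrightarrow 0
\end{equation}
in which $P_0$ and $P_1$ are permutation lattices, and which stays exact on $U$-invariants for every subgroup $U$ of $G$.
\end{thmC}

\begin{thmD}
If $G\neq\{1\}$, the category of cohomological $G$-Mackey functors over $R$ has global dimension $3$.
\end{thmD}

\section{Cyclic group algebras}
\label{s:alg}
We fix a generator $g$ of $G$, and put $|G|=p^n$. This section records two well known facts.

\subsection{Cyclotomic quotients}
\label{ss:cyc}
For $0\leq k\leq n$ let $\Phi_{p^k}$ be the $p^k$-th cyclotomic polynomial, with $\Phi_1=X-1$, and let $e_k$ be its degree. In $R[G]$ we put
\[
s_{-1}=1,\qquad s_k=g^{p^k}-1,\qquad \phi_k=\Phi_{p^k}(g).
\]
Then $s_n=0$, and
\begin{equation}
\label{eq:fac}
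s_k=s_{k-1}\phi_k,\qquad e_0+\cdots+e_k=p^k.
\end{equation}
The ring $\caO_k=R[G]/(\phi_k)\simeq R[X]/(\Phi_{p^k})$ is a free $R$-module of rank $e_k$.

\begin{fact}
\label{fact:dvr}
Let $0\leq k\leq n$.
\begin{itemize}
\item[(a)] The ring $R[G]$ is local, and its maximal ideal contains $\phi_k$.
\item[(b)] The ring $\caO_k$ is a discrete valuation domain, and each of its non-zero elements divides a power of $p$.
\end{itemize}
\end{fact}

\begin{proof}
(a) As $R[G]$ is finite over $R$, every maximal ideal contains $p$. It then contains $g-1$, since $(g-1)^{p^n}\in pR[G]$. So $(p,g-1)$ is the only maximal ideal. It contains $\phi_k$ because $\Phi_{p^k}(1)\in\{0,p\}$.

(b) One has $\caO_0=R$. For $k\geq1$ the equation $\Phi_{p^k}(1)=p$ shows that $g-1$ divides $p$ in $\caO_k$. Hence $g-1$ generates the maximal ideal of $\caO_k$, and it is not nilpotent, as $p$ is not. A noetherian local ring whose maximal ideal is generated by a non-nilpotent element is a discrete valuation domain (cf. \cite[Chap.~I, Prop.~2]{Se}). The last assertion holds because $p$ has positive valuation.
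\end{proof}

\subsection{Coinvariants}
\label{ss:coinv}
If $U$ is generated by $u$, then $M_U=M/(u-1)M$. Thus the modules of coinvariants of $M$ are the quotients $M/s_kM$, $0\leq k\leq n$.

\begin{fact}
\label{fact:tor}
Let $M$ be an $R[G]$-lattice, and let $U$ be a subgroup of $G$. Then $H^1(U,M)$ is isomorphic to the $R$-torsion submodule of $M_U$.
\end{fact}

\begin{proof}
Let $u$ generate $U$, and let $\nu\colon M\to M$ be multiplication by $\sum_{v\in U}v$. As $U$ is cyclic, $H^1(U,M)\simeq\ker(\nu)/(u-1)M$. This submodule of $M_U$ is annihilated by $|U|$, and the quotient of $M_U$ by it is isomorphic to $\nu(M)\subseteq M$, which is torsion free.
\end{proof}

\section{Stable spanning sets}
\label{s:span}

\subsection{The exchange argument}
\label{ss:exch}
The substance of Theorem~A is the following.

\begin{thm}
\label{thm:basis}
Let $M$ be an $R[G]$-lattice such that $M/s_kM$ has no $R$-torsion for $0\leq k\leq n$. Then every stable spanning set $\Omega$ of $M$ of least cardinality is an $R$-basis.
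\end{thm}

\begin{proof}
By minimality, $0\notin\Omega$. Let $B\subseteq\Omega$ be a set of orbit representatives, and for $0\leq k\leq n$ put
\[
B_k=\{\,x\in B\mid |Gx|\geq p^k\,\},\qquad L_k=s_{k-1}M/s_kM.
\]
Note that for every non-zero $y\in M$ one has
\begin{equation}
\label{eq:orb}
s_{k-1}y=0\quad\Longleftrightarrow\quad |Gy|<p^k.
\end{equation}
By \eqref{eq:fac}, $L_k$ is an $\caO_k$-module, and by \eqref{eq:orb} it is generated by the classes of the elements $s_{k-1}x$, $x\in B_k$. Being contained in $M/s_kM$, it is torsion free over $R$, and hence over $\caO_k$ (cf. Fact~\ref{fact:dvr}(b)).

We claim that these generators are linearly independent over $\caO_k$. Suppose they satisfy a non-trivial relation. A coefficient of least valuation divides all the others, and may be cancelled since $L_k$ is torsion free. So we may assume that some $w\in B_k$ has coefficient $1$. Thus there are $a_x\in R[G]$ and $z\in M$ with
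\[
s_{k-1}\Bigl(w+\sum_{x\in B_k\setminus\{w\}}a_xx\Bigr)=s_kz=s_{k-1}\phi_kz.
\]
Consequently $s_{k-1}$ annihilates the element
\[
y=w+\sum_{x\in B_k\setminus\{w\}}a_xx-\phi_kz,
\]
so that either $y=0$ or $|Gy|<p^k\leq|Gw|$. The elements of $B\setminus\{w\}$ together with $y$ generate the $R[G]$-module $M$ modulo $\phi_kM$. By Nakayama's lemma they generate $M$ (cf. Fact~\ref{fact:dvr}(a)). Hence replacing the orbit $Gw$ in $\Omega$ by $Gy$, or deleting it if $y=0$, gives a smaller stable spanning set. This contradiction proves the claim.

So $L_k\simeq\caO_k^{|B_k|}$. The $L_k$ are the successive quotients of the filtration $M=s_{-1}M\supseteq s_0M\supseteq\cdots\supseteq s_nM=0$, and \eqref{eq:fac} gives
\[
\rk_R(M)=\sum_{k=0}^n e_k|B_k|=\sum_{x\in B}\ \sum_{p^k\leq|Gx|}e_k=\sum_{x\in B}|Gx|=|\Omega|.
\]
A spanning set of $M$ with $\rk_R(M)$ elements is a basis.
\end{proof}

\subsection{Permutation lattices}
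\label{ss:proofA}

\begin{proof}[Proof of Theorem A]
If $M$ has a $G$-stable basis, then $M_U$ is free on the $U$-orbits of this basis. So (i) implies (iii). Theorem~\ref{thm:basis} shows that (iii) implies (iv), and (iv) implies (i) since stable spanning sets exist. Finally, (ii) and (iii) are equivalent by Fact~\ref{fact:tor}.
\end{proof}

\begin{rem}
\label{rem:ram}
The hypothesis that $p$ generates the maximal ideal was used only in Fact~\ref{fact:dvr}, and it cannot be omitted. Take $R=\Z_2[i]$ with $i^2=-1$, let $|G|=4$ and $N=\langle g^2\rangle$, and let $g$ act as $X$ on
\[
M=R[X]/\bigl((X^2-1)(X-i)\bigr).
\]
Then $M_N\simeq R[X]/(X^2-1)$ and $M_G\simeq R$, so (ii) and (iii) hold. A $G$-stable basis would consist of a single orbit, as $M_G$ has rank $1$. This is impossible, since $M$ has rank $3$. Moreover, $N$ permutes the basis $\{1,X^2,X-i\}$ of $M$, and $G/N$ permutes the basis $\{X-i,X(X-i)\}$ of $M^N$. So Corollary~B also fails for this ring, and its extension to ramified rings stated in \cite[Thm.~1.4]{Est} needs a further hypothesis.
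\end{rem}

\section{Consequences}
\label{s:cons}

\subsection{A criterion of Weiss type}
\label{ss:weiss}
The argument here is the one given in \cite{TW}.

\begin{proof}[Proof of Corollary B]
Let $U$ be a subgroup of $G$. If $U\subseteq N$, then $H^1(U,M)=0$ by Theorem~A for $N$. Otherwise $N\subseteq U$, and the outer terms of the inflation-restriction sequence
\[
H^1(U/N,M^N)\longrightarrow H^1(U,M)\longrightarrow H^1(N,M)
\]
vanish by Theorem~A for $G/N$ and for $N$. Hence $M$ satisfies condition (ii).
\end{proof}

\subsection{Presentations}
\label{ss:pres}
We use the usual construction of a coflasque resolution (cf. \cite[\S1]{CTS}). That Theorem~C can be obtained along these lines is noted in \cite[\S1]{BK}.

\begin{proof}[Proof of Theorem C]
For every subgroup $U$ choose an $R$-basis of $M^U$. For each element $m$ of this basis take the map $R[G/U]\to M$ sending $hU$ to $hm$. The sum of all these maps is a homomorphism $P_0\to M$ from a permutation lattice which is surjective on $U$-invariants for all $U$, including $U=\{1\}$. Its kernel $P_1$ is a lattice, and the exact sequence
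\[
P_0^U\longrightarrow M^U\longrightarrow H^1(U,P_1)\longrightarrow H^1(U,P_0)=0
\]
shows that $H^1(U,P_1)=0$. By Theorem~A, $P_1$ is a permutation lattice.
\end{proof}

\subsection{Cohomological Mackey functors}
\label{ss:mack}
Put $T=\bigoplus_{U\subseteq G}R[G/U]$ and $E=\End_{R[G]}(T)$. By a theorem of T.~Yoshida \cite{Yo}, the category of cohomological $G$-Mackey functors over $R$ is equivalent to the category of right $E$-modules. The functor
\[
\boh(M)=\Hom_{R[G]}(T,M)\simeq\textstyle\bigoplus_{U\subseteq G}M^U
\]
is left exact, and sends permutation lattices to projective $E$-modules. So Theorem~C gives $\prdim\boh(M)\leq1$ for every lattice $M$. This link between presentations and global dimension is explained in \cite[\S1]{BSW}, where the corresponding results of J.~E.~Arnold over $\Z$ are discussed.

\begin{proof}[Proof of Theorem D]
By Auslander's theorem, the global dimension of $E$ is the supremum of the projective dimensions of the finitely generated $E$-modules. As $E$ is noetherian, such a module $Y$ is the cokernel of a map $E^a\to E^b$, and this map equals $\boh(\alpha)$ for some $\alpha\colon T^a\to T^b$. Its kernel is $\boh(\ker\alpha)$, which has projective dimension at most $1$. Hence $\prdim Y\leq3$.

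Now let $\varepsilon\colon R[G]\to R$ be the augmentation, with kernel $\omega$, and let $Y=\coker\boh(\varepsilon)$. If $\prdim Y\leq2$, the exact sequence
\[
0\longrightarrow\boh(\omega)\longrightarrow\boh(R[G])\longrightarrow\boh(R)\longrightarrow Y\longrightarrow0
\]
makes $\boh(\omega)$ projective, and so a direct summand of some $\boh(T^a)$. Evaluating at $U=\{1\}$ shows that $\omega$ is a direct summand of the permutation lattice $T^a$, whence $H^1(G,\omega)=0$. But $H^1(G,\omega)\simeq R/|G|R\neq0$. Therefore $\prdim Y=3$.
\end{proof}

\end{document}
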